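\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bs}{\backslash}
\newcommand{\dm}{\,d^{\times}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Conditional subconvexity for $\GL_2\times\GL_3$ from a period on $\GL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the conditional subconvex bound of Pal and de Vera-Piquero for
$L(\pi\otimes\ad(\tau),1/2)$ in the level aspect of $\tau$. The proof expands one period of a cusp
form on $\GL_3$ in two ways. It uses neither the metaplectic group nor Nelson's reduction theorem,
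and the local periods at the large prime are geometric series. The level of $\pi$ may be arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Consider normalized newforms $f\in S_{2k}(N_f)$ and $g\in S_{\ell+1}(N_g)$ with trivial Nebentype,
where $N_g$ is squarefree, and write $\pi$ and $\tau$ for the automorphic representations of
$\PGL_2(\A)$ that they generate. We study the central value of the degree $6$ function
\[
L(\pi\otimes\ad(\tau),s)
\]
as one prime factor $q$ of $N_g$ grows. All $L$-functions are taken without archimedean factors, and
$C(\cdot)$ is the analytic conductor. If $q\nmid N_f$, then $q$ contributes $q^4$ to
$C(\pi\otimes\ad(\tau))$. The convex bound in this aspect is thus $q^{1+\varepsilon}$, and the problem
is to save a power of $q$.

Keep $\ell$ fixed, and let $\mathcal G$ be a family of pairs $(q,\tau)$ with $\tau$ as above and $q$ a
prime dividing $N_g$. Following \cite{Nelson,PdVP}, we assume subconvexity for twists by $\GL_1$.

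\medskip
\noindent{\bf Hypothesis (H):} for some $c_0,A_0\geq0$ and $\delta_0>0$, the inequality
\[
|L(\tau\otimes\tau^\vee\otimes\chi,1/2)|\leq c_0\,
C(\tau\otimes\tau^\vee\otimes\chi)^{1/4-\delta_0}\,C(\chi)^{A_0}
\]
holds for every $(q,\tau)\in\mathcal G$ and every unitary character $\chi$ of $\Q^\times\bs\A^\times$.
\medskip

\begin{theorem}\label{thm:sc}
Assume Hypothesis (H). There are $\delta>0$ and $A\geq0$, depending only on $\delta_0$ and $A_0$, such
that for every $(q,\tau)\in\mathcal G$ and every newform $f\in S_{2k}(N_f)$,
\[
0\leq L(\pi\otimes\ad(\tau),1/2)\ll C(\pi\otimes\ad(\tau))^{1/4-\delta}P^A,
\qquad P=C(\pi)\prod_{p\neq q}C(\tau_p).
\]
The implied constant depends only on $k$, $\ell$ and the constants in (H).
\end{theorem}

For $N_f$, $N_g$ odd and squarefree and $k\leq\ell$ odd, this is the subconvexity theorem of Pal and
de Vera-Piquero \cite[Theorems 1.2 and 8.1]{PdVP}. Only finitely many $k$ occur there, so our constant
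is then uniform in $f$. The explicit central value formula of \cite{PdVP} is a separate result, which
we neither use nor reprove.

The earlier proof has two layers. The first is Nelson's theorem \cite[Theorem 2]{Nelson}, which derives
the bound from (H) and a local conjecture. It rests on Qiu's period formula \cite{Qiu}, the
Waldspurger correspondence, analysis on the metaplectic group, and a regularized spectral expansion of
products of theta functions. The second layer, in \cite{PdVP19,PdVP}, addresses the local conjecture by
evaluating integrals of products of three matrix coefficients.

We replace both layers by an argument on general linear groups. To a cusp form $\Phi$ in
$\Pi=\ad(\tau)$ we attach the absolutely convergent period
\begin{equation}\label{eq:Q}
\mathcal Q(\Phi)=\int_{\Q^\times\bs\A^\times}\int_{\Q\bs\A}
\Phi\left(\begin{pmatrix}1&x&\\&1&\\&&1\end{pmatrix}\begin{pmatrix}y&&\\&y&\\&&1\end{pmatrix}\right)
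\psi(-x)\,dx\dm y .
\end{equation}
Expanded over $\PGL_2$, it is a first moment of the non-negative numbers $L(\sigma\otimes\Pi,1/2)$.
Expanded over $\GL_1$, it is a multiple of $L(\Pi,1)$ plus an average of the values bounded in (H). The
main point is to take at $q$ the vector fixed by a well-placed Iwahori subgroup. With this vector,
$\pi$ has weight about $q^{-1}$ in the first expansion, and the values in (H) have weight
$O(q^{-1/2})$ in the second. Amplification then reduces the term involving $L(\Pi,1)$. At the other
ramified primes, crude polynomial bounds suffice.

Several ingredients come from earlier work. Placing the \emph{fixed} form $\pi$ in an amplified family
is Nelson's idea, although the family is only implicit in \cite{Nelson}. The period \eqref{eq:Q} and
its two expansions are due to Kwan \cite{Kwan} in level one and to Wu \cite{Wu} in general. Our
Proposition \ref{prop:decomposition} is a case of \cite[Theorem 1.1]{Wu}, for which we give a short
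proof. The use of a first moment together with positivity goes back to Conrey--Iwaniec \cite{CI} and Li
\cite{Li}. Khan \cite{Khan} and Hou \cite{Hou} amplified such moments for $\GL_2$ forms of large level
prime to that of $\Pi$, whereas the level of our family is divisible by $q$. Iwahori-fixed Whittaker
functions in Steinberg representations are computed in \cite{BK}, and we rederive the values we need by
the same method. Our contribution is the choice of test vector and the resulting proof of Theorem
\ref{thm:sc}.

The text is arranged as follows. Section \ref{sec:notation} fixes notation and states the standard
results that we quote. Section \ref{sec:period} expands $\mathcal Q$ over $\GL_1$. We choose the test
vector in Section \ref{sec:vector} and estimate its local periods in Section \ref{sec:local}. Section
\ref{sec:global} treats the expansion over $\PGL_2$, and Section \ref{sec:sc} concludes the proof.

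\section{Notation and standard results}\label{sec:notation}

Let $\psi$ be the standard character of $\Q\bs\A$. Haar measures give volume $1$ to $\Q\bs\A$, $\Z_p$,
$\Z_p^\times$ and $\GL_2(\Z_p)$. The letter $\chi$ denotes a unitary character of
$\Q^\times\bs\A^\times$, and $d\chi$ is the dual measure. We write $L^S$ for an Euler product without
its factors in $S$. We may assume $\delta_0\leq1/4$. Exponents written $O(1)$ depend at most on $A_0$,
and other implied constants may depend on $k$, $\ell$, $\varepsilon$ and the constants in (H).

We embed $\GL_2$ in $\GL_3$ by $h\mapsto\diag(h,1)$, and let group elements act on functions by right
translation. Let $U_n\subset\GL_n$ be the upper unipotent subgroup, and let $u_{ij}(x)$ be the
elementary matrix with $(i,j)$ entry $x$. Put
\[
a(y)=\diag(y,1,1),\qquad z(y)=\diag(y,y,1),\qquad
w=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix}.
\]
Conjugation by $w$ sends $u_{12}$, $u_{32}$ to $u_{23}$, $u_{13}$, and sends $z(y)$ to $a(y^{-1})$
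modulo scalars. The subgroup $K_0(N)$ of $\GL_2(\widehat\Z)$, or of $\GL_2(\Z_p)$, consists of the
matrices that are upper triangular modulo $N$. We use the following operators at the place $p$:
\[
\mathbf U_p=\frac1p\sum_{b\bmod p}u_{12}(b)a(p),\qquad
T_{p^r}=p^{-r/2}\sum_{i+j=r}\ \sum_{b\bmod p^i}\begin{pmatrix}p^i&b\\0&p^j\end{pmatrix}.
\]
The first preserves $K_0(p)$-fixed vectors. We define $T_n$ multiplicatively. In a unitary automorphic
representation $\sigma$ of $\PGL_2(\A)$, it acts on vectors that are spherical at the primes dividing
$n$ by the usual real Hecke eigenvalue $\lambda_\sigma(n)$.

\subsection{The adjoint lift and its Whittaker functions}\label{sec:whittaker}

Since $\tau_q$ is special, $\tau$ is not dihedral. Hence $\Pi=\ad(\tau)$ is a self-dual cuspidal
representation of $\PGL_3(\A)$ \cite{GJ78}, and
\[
L(\tau\otimes\tau^\vee\otimes\chi,s)=L(\chi,s)L(\Pi\otimes\chi,s).
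\]
The component $\Pi_p$ is the Steinberg representation if $p\mid N_g$, and is unramified otherwise. The
component $\Pi_\infty$ depends only on $\ell$. All components are tempered, by Deligne's theorem, and
convexity gives $L(\Pi,1)\ll N_g^\varepsilon$.

Whittaker models consist of smooth vectors, and are taken with respect to $\psi$ applied to the sum of
the entries just above the diagonal. If $W_v$ lies in the model of $\Pi_v$ and $h\in\GL_2(\Q_v)$, then
matrix multiplication gives
\begin{align}
W_v(h\,u_{13}(s)u_{23}(t))&=\psi_v(h_{21}s+h_{22}t)\,W_v(h),\label{eq:row}\\
W_v(z(y)u_{32}(x)u_{13}(t))&=\psi_v(-xt)\,W_v(z(y)u_{32}(x)).\notag
\end{align}
By the second identity, if $W_p$ is fixed by $u_{32}(p^e\Z_p)$ and by $u_{13}(p^{-e}\Z_p)$, then
\begin{equation}\label{eq:split}
W_p(z(y)u_{32}(x))=\mathbf 1_{p^e\Z_p}(x)\,W_p(z(y)).
\end{equation}

If the Iwasawa decomposition of $h\in\GL_3(\Q_v)$ has diagonal part $\diag(t_1,t_2,t_3)$, put
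$\alpha_1(h)=|t_1/t_2|$ and $\alpha_2(h)=|t_2/t_3|$. We quote three local facts.
\begin{itemize}
\item[i)] For $p\nmid N_g$, let $V_p$ be the spherical Whittaker function with $V_p(1)=1$. By
Shintani's formula \cite{Shintani}, it vanishes unless $\alpha_1,\alpha_2\leq1$, and
$V_p\ll(\alpha_1\alpha_2)^{3/4}$ with an absolute constant.
\item[ii)] An Iwahori subgroup $I$ fixes exactly a line in the Steinberg representation. For each $h$,
the sum of a set of representatives of $IhI/I$ acts on this line by $\pm1$ \cite{Borel}.
\item[iii)] Every $W_\infty$ satisfies
$W_\infty\ll_{W_\infty,m}(\alpha_1\alpha_2)^{3/4}(1+\alpha_1+\alpha_2)^{-m}$ for all $m\geq0$
\cite[\S15.2]{Wallach}. Every smooth function on $\GL_2(\R)$ which transforms on the left by
$\psi_\infty$ under $U_2(\R)$, and has compact support modulo $U_2(\R)$, is the restriction of some
$W_\infty$ \cite[Proposition 5]{Jacquet}.
\end{itemize}

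To keep track of polynomial losses, let $H\geq p$ be a power of $p$. We say that $W_p$ has \emph{size}
at most $H$ if it is fixed by $1+H\mathrm M_3(\Z_p)$, vanishes unless $\alpha_1,\alpha_2\leq H$, and
satisfies $|W_p|\leq H(\alpha_1\alpha_2)^{3/4}$. If $h$ and $h^{-1}$ have entries in $p^{-c}\Z_p$, then
right multiplication by $h$ changes $\alpha_1$ and $\alpha_2$ by factors of at most $p^{O(c)}$. So
translation by $h$ multiplies sizes by at most $p^{O(c)}$.

In what follows, $S$ is a finite set of places containing those dividing $N_g\infty$. Moreover,
$\Phi\in\Pi$ is a cusp form with Whittaker function $W=\prod_vW_v$, where $W_p=V_p$ for $p\notin S$ and
each $W_p$ has finite size.

\subsection{Rankin--Selberg integrals and positivity}

For a function $\varphi$ on $[\PGL_2]=\PGL_2(\Q)\bs\PGL_2(\A)$, put
$\mathcal W(\varphi)=\int_{\Q\bs\A}\varphi(u_{12}(x))\psi(-x)\,dx$. Since $\Phi$ is cuspidal,
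\[
F(h)=\int_{\Q^\times\bs\A^\times}\Phi(z(y)h)\dm y
\]
decreases rapidly on $[\PGL_2]$, as do its derivatives. Its spectral expansion converges absolutely and
locally uniformly (see \cite{GJ79} or \cite[\S3]{Nunes}). The functional $\mathcal W$ kills the
one-dimensional representations, so
\begin{equation}\label{eq:spectral}
\mathcal Q(\Phi)=\mathcal W(F)=\int\mathcal W(F_\sigma)\,d\sigma .
\end{equation}
Here $\sigma$ runs over the cuspidal and the unitary Eisenstein representations, and $d\sigma$ is a
positive measure giving mass $1$ to each cuspidal one. The vector $F_\sigma\in\sigma$ is defined by
$\langle F_\sigma,\varphi\rangle=\int_{[\PGL_2]}F\overline\varphi$ for $\varphi\in\sigma$. If $\varphi$
is spherical outside $S$, the $\GL_3\times\GL_2$ Rankin--Selberg formula (see \cite{Cogdell} or
\cite[\S4]{Nunes}) reads
\begin{equation}\label{eq:RS}
\langle F_\sigma,\varphi\rangle=L^S(\sigma\otimes\Pi,1/2)
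\int_{U_2(\Q_S)\bs\GL_2(\Q_S)}W(h)\,\overline{\mathcal W(h\varphi)}\,dh,
\qquad \Q_S=\prod_{v\in S}\Q_v .
\end{equation}

Finally, we have
\begin{equation}\label{eq:positive}
L^S(\sigma\otimes\Pi,1/2)\geq0 .
\end{equation}
For $\sigma=\chi\boxplus\overline\chi$, the left side is $|L^S(\Pi\otimes\chi,1/2)|^2$. For cuspidal
$\sigma$, we use Lapid's theorem \cite{Lapid}: the Rankin--Selberg $L$-function of a symplectic and an
orthogonal cuspidal representation is non-negative at $1/2$. Omitting local factors does not affect the
sign. Indeed, each is real, finite and non-zero for $s\geq1/2$, and positive for large $s$.

\section{A decomposition formula for the period}\label{sec:period}

For $v\in S$ and $\gamma\in\{1,w\}$, put
\[
\phi_{\chi,v}(x)=\int_{\Q_v^\times}W_v(z(y)u_{32}(x))\chi_v(y)|y|^{-1/2}\dm y,
\]
and define the local periods
\[
\mathcal M_v(\gamma)=\int_{\Q_v^\times}W_v(\gamma z(y))\dm y,\qquad
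\mathcal I_v(\chi)=\int_{\Q_v^\times}\phi_{\chi,v}(x)\overline{\chi}_v(x)|x|^{1/2}\dm x .
\]

\begin{lemma}\label{lem:crude}
These integrals converge absolutely, and $\phi_{\chi,v}$ is a Bruhat--Schwartz function.
\begin{itemize}
\item[a)] If $W_p$ has size at most $H$, then $\phi_{\chi,p}=0$ unless $\chi_p$ is trivial on
$1+H^2\Z_p$. Moreover, $|\mathcal M_p(\gamma)|$ and $|\mathcal I_p(\chi)|$ are at most $H^{O(1)}$.
\item[b)] Each Schwartz seminorm of $\phi_{\chi,\infty}$, and hence also $\mathcal I_\infty(\chi)$, is
$\ll_{W_\infty,m}C(\chi_\infty)^{-m}$ for all $m$.
\end{itemize}
\end{lemma}

\begin{proof}
At $\gamma z(y)$, one of $\alpha_1,\alpha_2$ is $1$ and the other is $|y|^{\pm1}$. This settles
$\mathcal M_v(\gamma)$. At $z(y)u_{32}(x)$ we have $\alpha_1=\langle x\rangle$ and
$\alpha_2=|y|\langle x\rangle^{-2}$, where $\langle x\rangle$ is $\max(1,|x|)$ at a prime and
$(1+x^2)^{1/2}$ at infinity.

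In case a), the function $W_p(z(y)u_{32}(x))$ is therefore supported on $|x|\leq H$, $|y|\leq H^3$, and
is bounded by $H|y|^{3/4}$. It is periodic in $x$ modulo $H\Z_p$. It is also unchanged by $y\mapsto ty$
for $t\in1+H^2\Z_p$, because $z(t)u_{32}(x)=u_{32}(x/t)z(t)$. These properties give a).

In case b), the function is $\ll|y|^{3/4}(1+|x|+|y|)^{-m}$ for all $m$. The operators $\partial_x$ and
$x\partial_x+y\partial_y$ merely replace $W_\infty$ by one of its Lie derivatives. So the same bound
holds after applying $\partial_x$ and $y\partial_y$ any number of times. Now integrate by parts in $y$.
\end{proof}

\begin{proposition}\label{prop:decomposition}
With $\chi$ running over the characters unramified outside $S$, we have
\[
\mathcal Q(\Phi)=L^S(\Pi,1)\sum_{\gamma\in\{1,w\}}\prod_{v\in S}\mathcal M_v(\gamma)
+\int L^S(\Pi\otimes\chi,1/2)\,L^S(\overline\chi,1/2)\prod_{v\in S}\mathcal I_v(\chi)\,d\chi .
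\]
\end{proposition}

\begin{proof}
Put $\Phi_\psi(h)=\int_{\Q\bs\A}\Phi(u_{12}(x)h)\psi(-x)\,dx$, and
\[
B_1(h)=\int_{\Q\bs\A}\Phi_\psi(u_{13}(t)h)\,dt,\qquad
B_w(h)=\int_{\Q\bs\A}\Phi_\psi(u_{32}(t)h)\,dt .
\]
Expand $B_1$ in a Fourier series along $u_{23}$, and $B_w$ along $w^{-1}u_{12}w$. The constant terms
vanish by cuspidality, which leaves
\[
B_\gamma(h)=\sum_{b\in\Q^\times}W(\gamma z(b)h).
\]
The functions $y\mapsto B_\gamma(z(y)h)$ are the integrands of the usual $\GL_3\times\GL_1$ zeta
integrals \cite{JPSS,Cogdell}. They decay rapidly as $|y|\to0$ and as $|y|\to\infty$. Their Mellin
transforms at $\chi|\cdot|^s$ unfold to Euler products, with unramified factors
$L(\Pi_p\otimes\chi_p,1+s)$ for $\gamma=1$ and $L(\Pi_p\otimes\overline\chi_p,1-s)$ for $\gamma=w$. In
particular,
\begin{equation}\label{eq:main}
\int_{\Q^\times\bs\A^\times}B_\gamma(z(y))\dm y=L^S(\Pi,1)\prod_{v\in S}\mathcal M_v(\gamma).
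\end{equation}
Set $\phi_\chi=\prod_{v\in S}\phi_{\chi,v}\prod_{p\notin S}\mathbf 1_{\Z_p}$. Using \eqref{eq:split}
with $e=0$ outside $S$, and Mellin inversion on the line $\mathrm{Re}(s)=-1/2$, we also get
\begin{equation}\label{eq:mellin}
B_1(z(y)u_{32}(x))=|y|^{1/2}\int L^S(\Pi\otimes\chi,1/2)\,\phi_\chi(x)\,\overline\chi(y)\,d\chi
\qquad(x\in\A).
\end{equation}

For $c\in\Q$ we have $u_{32}(-c)u_{12}(x)u_{13}(t)u_{32}(c)=u_{12}(x+ct)u_{13}(t)$. So the numbers
$B_1(u_{32}(c)h)$ are the Fourier coefficients of $t\mapsto\Phi_\psi(u_{13}(t)h)$. Summing them, and
then integrating along $u_{32}$, we find
\[
\Phi_\psi(h)=\sum_{c\in\Q}B_1(u_{32}(c)h),\qquad B_w(h)=\int_\A B_1(u_{32}(x)h)\,dx .
\]
Take $h=z(y)$ and use $u_{32}(x)z(y)=z(y)u_{32}(xy)$. By \eqref{eq:mellin},
\begin{equation}\label{eq:remainder}
(\Phi_\psi-B_1-B_w)(z(y))
=\int L^S(\Pi\otimes\chi,1/2)\,\Theta_\chi(y)\,\overline\chi(y)|y|^{1/2}\,d\chi,
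\end{equation}
where
\[
\Theta_\chi(y)=\sum_{c\in\Q^\times}\phi_\chi(cy)-|y|^{-1}\int_\A\phi_\chi(x)\,dx .
\]
Poisson summation and Lemma \ref{lem:crude} give
$\Theta_\chi(y)\ll_{\Phi,m}C(\chi)^{-m}\min(1,|y|^{-1})$. We may therefore integrate
\eqref{eq:remainder} over $y\in\Q^\times\bs\A^\times$ and exchange the two integrals.

For $0<\mathrm{Re}(s)<1$, the integral of $\Theta_\chi\overline\chi|\cdot|^s$ is the continuation of
Tate's integral $\int_{\A^\times}\phi_\chi\overline\chi|\cdot|^s$. This is M\"untz's formula. It holds
because the integrals of $\overline\chi|\cdot|^{s-1}$ over $|y|<1$ and over $|y|>1$ have opposite
continuations. At $s=1/2$, Tate's integral is
$L^S(\overline\chi,1/2)\prod_{v\in S}\mathcal I_v(\chi)$. Together with \eqref{eq:main}, this proves the
formula.
\end{proof}

\section{Choice of the test vector}\label{sec:vector}

Put $M=(N_fN_g/q)^2$, so that $M\leq P^2$. If $q\leq M$, or if $q$ is bounded, then Theorem
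\ref{thm:sc} follows from the convex bound $L(\pi\otimes\Pi,1/2)\ll(N_fN_g)^{O(1)}$. From now on we
assume that $q>M$ and that $q$ is large. In particular, $q\nmid N_f$. We take $W_p=V_p$ at the primes
$p\nmid qM$, and now describe the remaining components of $\Phi$.

\subsection{The Iwahori-fixed vector and the prime $q$}

Let $p\mid N_g$, and put
\[
I=\begin{pmatrix}\Z_p&\Z_p&p^{-1}\Z_p\\p\Z_p&\Z_p&\Z_p\\p^2\Z_p&p\Z_p&\Z_p\end{pmatrix}^{\!\times},
\qquad \eta=\begin{pmatrix}0&1\\p&0\end{pmatrix}\in\GL_2(\Q_p),\qquad \rho=a(p^{-2})w .
\]
Then $\eta I\eta^{-1}$ is the standard Iwahori subgroup, $I$ contains $K_0(p)$, and $\rho$ normalizes
$I$. Also $\eta$ normalizes $K_0(p)$, and $\eta^2=z(p)$. The Iwasawa decomposition and the Bruhat
decomposition modulo $p$ give
\begin{equation}\label{eq:cells}
\GL_2(\Q_p)=\bigsqcup_{i,j\in\Z}U_2\,a(p^i)\eta^jK_0(p),\qquad
\GL_3(\Q_p)=\bigcup_{i,j\in\Z}\ \bigcup_{e=0}^2\Q_p^\times\,U_3\,a(p^i)\eta^j\rho^eI,
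\end{equation}
since the representatives exhaust the monomial matrices up to units (and, for $\GL_3$, scalars).

\begin{lemma}\label{lem:steinberg}
There is an $I$-fixed Whittaker function $V_p$ with $V_p(1)=1$. It has size at most $p^{O(1)}$, and it
satisfies $\rho V_p=\pm V_p$ and
\[
|V_p(a(p^i)\eta^j)|=\begin{cases}p^{-2i-j}&\text{if }i,j\geq0,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $V\neq0$ be $I$-fixed, and let $h=a(p^i)\eta^j$. Since $\eta^jV$ is fixed by $u_{12}(\Z_p)$, we have
$V(h)=0$ for $i<0$. By \eqref{eq:row}, we also have $V(h)=0$ unless
$(h_{21},h_{22})\in p\Z_p\times\Z_p$, that is, unless $j\geq0$. With $s\in p^{-1}\Z_p/\Z_p$ and
$b\in\Z_p/p\Z_p$,
\[
I\eta I=\bigsqcup_su_{13}(s)\eta I,\qquad Ia(p)I=\bigsqcup_{b,s}u_{12}(b)u_{13}(s)a(p)I,\qquad
I\rho I=\rho I .
\]
So fact ii) of Section \ref{sec:whittaker} gives, for $i,j\geq0$,
\[
pV(h\eta)=\pm V(h),\qquad p^2V(a(p^{i+1}))=\pm V(a(p^i)),\qquad \rho V=\pm V .
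\]
By \eqref{eq:cells}, it follows that $V(1)\neq0$, and $V_p=V/V(1)$ has the stated values. For
$i,j\geq0$ we have $\alpha_1(h),\alpha_2(h)\leq p$ and
$\alpha_1(h)\alpha_2(h)=p^{-i-\lfloor j/2\rfloor}$. This and \eqref{eq:cells} bound the size, because
the elements of $\rho^eI$ and their inverses have entries in $p^{-O(1)}\Z_p$.
\end{proof}

At the prime $q$ we take $W_q=V_q$.

\subsection{Primes dividing $M$}

Let $p^c\,\|\,M$, so that $c\geq2$. Whether or not $p$ divides $N_g$, we now have a $K_0(p)$-fixed
vector $V_p$ of size at most $p^{O(1)}$ with $V_p(1)=1$. We cut down its support by unipotent
averaging, a device used for instance in \cite{BKL,Nunes}. The vector
\[
V'=V_p-a(p^{-1})\mathbf U_pV_p=V_p-\frac1p\sum_{b\bmod p}u_{12}(b/p)V_p
\]
is fixed by $K_0(p^2)$, by the first expression. It satisfies $V'(a(y))=\mathbf 1_{\Z_p^\times}(y)$, by
the second. Let $\beta$ be the function on $\Q_p^2$ whose Fourier transform is
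$\mathbf 1_{p^c\Z_p\times\Z_p^\times}$, and take
\[
W_p=\iint\beta(s,t)\,u_{13}(s)u_{23}(t)V'\,ds\,dt .
\]
The function $\beta$ is $K_0(p^c)$-invariant, is supported in $(p^{-c}\Z_p)^2$, and has $L^1$-norm at
most $2$. So $W_p$ is fixed by $K_0(p^c)$ and has size at most $p^{O(c)}$.

By \eqref{eq:row}, the restriction of $W_p$ to $\GL_2(\Q_p)$ agrees with $V'$ on the matrices with
bottom row in $p^c\Z_p\times\Z_p^\times$, and vanishes elsewhere. These matrices form the set
$U_2\,a(\Q_p^\times)K_0(p^c)$. Hence, for $h\in\GL_2(\Q_p)$,
\begin{equation}\label{eq:cut}
W_p(h)=\begin{cases}\psi_p(x)&\text{if }h\in u_{12}(x)K_0(p^c),\\
0&\text{if }h\notin U_2K_0(p^c).\end{cases}
\end{equation}

\subsection{The archimedean place}

Let $\mathbf f\in\pi$ be the adelization of $f$. On $\GL_2(\R)$, the function
$h\mapsto\mathcal W(h\mathbf f)$ is non-zero and depends only on $k$. We can therefore fix a real
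$\kappa\in C_c^\infty(\GL_2(\R))$, depending only on $k$, such that the operator
$R=\int\kappa(h)h\,dh$ satisfies $\mathcal W(R\mathbf f)\neq0$. Write $RR^*=\int\kappa'(h)h\,dh$, where
$\kappa'$ is again real, smooth and compactly supported. By fact iii), we can choose $W_\infty$,
depending only on $k$ and $\ell$, such that
\begin{equation}\label{eq:arch}
W_\infty(h)=\int_\R\kappa'(u_{12}(x)h)\psi_\infty(-x)\,dx\qquad(h\in\GL_2(\R)).
\end{equation}
This completes the definition of the test vector $\Phi$, which is fixed by $K_0(qM)$.

\section{Computation of local periods}\label{sec:local}

Lemma \ref{lem:crude} is enough at the places dividing $M\infty$. It remains to treat the prime $q$ and
the primes at which we shall apply Hecke operators.

\begin{lemma}\label{lem:q}
We have $\mathcal M_q(\gamma)\ll1$ and $\mathcal I_q(\chi)\ll q^{-1/2}$. If $\chi_q$ is ramified, then
$\mathcal I_q(\chi)=0$.
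\end{lemma}

\begin{proof}
Lemma \ref{lem:steinberg} gives
\[
|V_q(z(y))|=|V_q(a(y))|=|y|^2\mathbf 1_{\Z_q}(y),\qquad V_q(wz(y))=\pm V_q(a(q^2/y)),
\]
which proves the first bound. By \eqref{eq:split} with $e=1$, we have
$V_q(z(y)u_{32}(x))=\mathbf 1_{q\Z_q}(x)V_q(z(y))$. This depends only on $|x|$ and $|y|$, so
$\mathcal I_q(\chi)$ vanishes for ramified $\chi_q$. In all cases,
\[
|\mathcal I_q(\chi)|\leq\sum_{i\geq1}q^{-i/2}\sum_{j\geq0}q^{-3j/2}\ll q^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hecke}
Let $p\nmid qM$ and $r\geq1$. The vector $T_{p^r}V_p$ has size at most $p^{O(r)}$, and its local
periods satisfy $\mathcal M_p(\gamma)\ll p^{-r/4}$.
\end{lemma}

\begin{proof}
The first claim follows from the effect of translations on sizes. For $h\in\GL_2(\Q_p)$, put
$J(h)=\int V_p(\gamma z(y)h)\dm y$. This function is invariant under the center and right invariant
under $\GL_2(\Z_p)$, and $J(u_{12}(x)h)=\psi_p(x)J(h)$. In particular $J(a(p^i))=0$ for $i<0$. Thus
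\[
\mathcal M_p(\gamma)=p^{-r/2}\sum_{\substack{i+j=r\\ i\geq j\geq0}}J(a(p^{i-j}))
\sum_{b\bmod p^i}\psi_p(b/p^j)=p^{r/2}J(a(p^r)).
\]
At $\gamma z(y)a(p^r)$, one of $\alpha_1,\alpha_2$ is $p^{-r}$, and the other is $|y|$ or
$|p^ry|^{-1}$. So fact i) gives $J(a(p^r))\ll p^{-3r/4}$.
\end{proof}

\begin{proposition}\label{prop:upper}
Assume (H). There is $B\geq1$, depending only on $A_0$, such that
\[
\mathcal Q(T_n\Phi)\ll M^B\big(q^\varepsilon n^{-1/4}+q^{-2\delta_0}n^B\big)
\]
whenever $n$ is prime to $qM$ and has at most two distinct prime factors.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:decomposition} to $T_n\Phi$, with $S$ the set of places dividing
$qMn\infty$. We have $L^S(\Pi,1)\ll q^\varepsilon M^{O(1)}$. By Lemmas \ref{lem:crude}, \ref{lem:q} and
\ref{lem:hecke}, the first term is therefore $\ll q^\varepsilon M^{O(1)}n^{-1/4}$.

By the same lemmas, only characters whose finite conductor is at most $(Mn)^{O(1)}$ contribute to the
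integral, and
\[
\prod_{v\in S}\mathcal I_v(\chi)\ll_m q^{-1/2}(Mn)^{O(1)}C(\chi_\infty)^{-m}.
\]
Now $|L^S(\overline\chi,1/2)|=|L^S(\chi,1/2)|$ and
$C(\tau\otimes\tau^\vee\otimes\chi)\ll N_g^2C(\chi)^4$. Each inverse Euler factor of
$L(\tau\otimes\tau^\vee\otimes\chi,1/2)$ has absolute value at most $2^4$. Hence (H) gives
\[
L^S(\Pi\otimes\chi,1/2)L^S(\overline\chi,1/2)\ll q^{1/2-2\delta_0}(Mn\,C(\chi))^{O(1)}.
\]
Taking $m$ large, we see that the integral is $\ll q^{-2\delta_0}(Mn)^{O(1)}$.
\end{proof}

\section{Global computations}\label{sec:global}

We turn to the expansion \eqref{eq:spectral} for our test vector, with $S$ the set of places dividing
$qM\infty$. Only representations $\sigma$ with non-zero vectors fixed by $K=K_0(qM)$ occur. Put
$\omega(\sigma)=\mathrm{Re}\,\mathcal W(F_\sigma)$. Replacing $\Phi$ by $T_n\Phi$ replaces $F$ by
$T_nF$, so
\begin{equation}\label{eq:moment}
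\mathrm{Re}\,\mathcal Q(T_n\Phi)=\int\lambda_\sigma(n)\,\omega(\sigma)\,d\sigma
\qquad\text{if }(n,qM)=1 .
\end{equation}

\begin{proposition}\label{prop:lower}
We have $\omega(\sigma)\geq0$ for all $\sigma$, and $L(\pi\otimes\Pi,1/2)\ll qM^{O(1)}\omega(\pi)$.
\end{proposition}

\begin{proof}
Let $\mu\leq2qM^2$ be the index of $K$ in $\GL_2(\widehat\Z)$. We evaluate \eqref{eq:RS} for
$\varphi\in\sigma^K$, using \eqref{eq:cut} at the primes dividing $M$, \eqref{eq:arch} at infinity, and
\eqref{eq:cells} at $q$. Modulo $U_2$, the cell of $a(q^i)\eta^j$ has volume
$q^i\,\mathrm{vol}(K_0(q))$. Also
$\mathcal W(a(q^i)\eta^j\varphi)=\mathcal W(\mathbf U_q^i\eta^j\varphi)$ for $i\geq0$, since $\psi_q$ is
trivial on $\Z_q$. The result is
\[
\langle F_\sigma,\varphi\rangle=\mu^{-1}L^S(\sigma\otimes\Pi,1/2)\,
\overline{\mathcal W(RR^*D\varphi)},\qquad
D=\sum_{i,j\geq0}q^i\,\overline{V_q(a(q^i)\eta^j)}\;\mathbf U_q^i\eta^j .
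\]
The operator $\eta$ is unitary, and $\mathbf U_q$ is an average of unitary operators. So on $\sigma^K$,
Lemma \ref{lem:steinberg} gives
\[
\|D-1\|\leq\sum_{(i,j)\neq(0,0)}q^{-i-j}=(1-q^{-1})^{-2}-1\leq\tfrac12\qquad(q\geq7).
\]

Since $R$ is a smoothing operator, the functional $\varphi\mapsto\mathcal W(R\varphi)$ is bounded on
the Hilbert space $\sigma^K$. Write it as $\langle\varphi,\xi_\sigma\rangle$. The operators $R$ and
$D^*$ act at different places and hence commute, so the formula above says that
$F_\sigma=\mu^{-1}L^S(\sigma\otimes\Pi,1/2)\,RD^*\xi_\sigma$. By \eqref{eq:positive},
\[
\omega(\sigma)=\mu^{-1}L^S(\sigma\otimes\Pi,1/2)\,\mathrm{Re}\langle D^*\xi_\sigma,\xi_\sigma\rangle
\geq(2\mu)^{-1}L^S(\sigma\otimes\Pi,1/2)\,\|\xi_\sigma\|^2\geq0 .
\]

Now take $\sigma=\pi$. The vector $\mathbf f$ lies in $\pi^K$, and the standard bound for the Petersson
norm of a newform gives $\|\mathbf f\|\ll N_f^{O(1)}$ \cite[\S5.12]{IK}. Thus
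$\|\xi_\pi\|\geq|\mathcal W(R\mathbf f)|/\|\mathbf f\|\gg M^{-O(1)}$. Finally, the Euler factors of
$L(\pi\otimes\Pi,1/2)$ are at most $(1-p^{-1/2})^{-6}$, so restoring those at $p\mid qM$ costs a factor
$\ll M^{O(1)}$.
\end{proof}

\section{Application to subconvexity}\label{sec:sc}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
Non-negativity follows from \eqref{eq:positive} and the positivity of the local factors. For the upper
bound, recall from Section \ref{sec:vector} that we may assume $q>M$ and $q$ large. We use the
amplifier of Duke, Friedlander and Iwaniec \cite{DFI}.

Put $\theta=2\delta_0/(4B+1)$ and $X=q^\theta$. Let $\mathcal P$ be the set of primes in $[X,2X]$ that
do not divide $qM$. Since $qM\leq q^2$, at most $2/\theta$ primes are excluded, so
$|\mathcal P|\geq X^{1/4}$ for large $q$. The relation $\lambda_\pi(p)^2-\lambda_\pi(p^2)=1$ lets us
choose, for each $p\in\mathcal P$, an integer $n_p\in\{p,p^2\}$ and a sign $\epsilon_p$ with
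$\epsilon_p\lambda_\pi(n_p)\geq1/2$. The function
\[
\mathcal A(\sigma)=\frac1{|\mathcal P|}\sum_{p\in\mathcal P}\epsilon_p\lambda_\sigma(n_p)
\]
is real, and $\mathcal A(\pi)\geq1/2$. By the Hecke relations,
\[
\mathcal A(\sigma)^2=\frac1{|\mathcal P|}+\sum_{X\leq n\leq16X^4}c_n\lambda_\sigma(n),
\qquad\sum_n|c_n|\leq2 .
\]
The real coefficients $c_n$ do not depend on $\sigma$, and are supported on products of powers of at
most two primes in $\mathcal P$. Since $\omega\geq0$, identity \eqref{eq:moment} and Proposition
\ref{prop:upper}, with $\varepsilon=\theta/8$, give
\[
\tfrac14\,\omega(\pi)\leq\int\mathcal A(\sigma)^2\omega(\sigma)\,d\sigma
\ll M^B\big(q^\varepsilon X^{-1/4}+q^{-2\delta_0}X^{4B}\big)\ll M^Bq^{-\theta/8}.
\]
Proposition \ref{prop:lower} now yields
\[
L(\pi\otimes\Pi,1/2)\ll q^{1-\theta/8}M^{O(1)}.
\]
As $C(\pi\otimes\Pi)\geq q^4$ and $M\leq P^2$, the theorem holds with $\delta=\theta/32$.
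\end{proof}

We end with two remarks.
\begin{itemize}
\item[i)] Atkin--Lehner signs play no role above. By contrast, the local period of the vectors used in
\cite{PdVP} vanishes at a prime $p\mid N_f$, $p\nmid N_g$ where $f$ has sign $-1$
\cite[Proposition 6.6]{PdVP}. On that route, such primes call for a different choice of local data.
\item[ii)] Hypothesis (H) enters only in Proposition \ref{prop:upper}, and only for characters that are
unramified at $q$.
\end{itemize}

\end{document}
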